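\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\dot{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bC}{\bar{C}}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Strong ill-posedness of the compressible Navier--Stokes equations in the critical Sobolev and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hrulefill

{\bf Abstract:} The barotropic compressible Navier--Stokes system is known to be locally well-posed in $\B^{d/p}_{p,1}(\R^d)\times\B^{d/p-1}_{p,1}(\R^d)$ for $1\le p<2d$. We show that it is ill-posed in $\B^{d/p}_{p,r}\times\B^{d/p-1}_{p,r}$ for all $d\ge2$, $1\le p\le\infty$ and $1<r\le\infty$, and in particular in $\dot H^{d/2}\times\dot H^{d/2-1}$. Norm inflation occurs at every smooth datum without vacuum, and only the velocity needs to be perturbed. For $p<\infty$ it can occur while the density stays uniformly close to its initial value. For constant initial density and a generic velocity in $H^{d/2-1}$, no finite energy weak solution has its density in $L^\infty(0,T;H^{d/2})$, even locally in space. We also obtain norm inflation for heat-conducting gases.

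\noindent\hrulefill

\section{Introduction}

We study the Cauchy problem for a viscous barotropic fluid in dimension $d\ge2$:
\begin{equation}\label{cns}
\begin{cases}
\pa_t\rho+\D(\rho u)=0,&(t,x)\in\R^+\times\R^d,\\
\pa_t(\rho u)+\D(\rho u\otimes u)-\A u+\na P(\rho)=0,&(t,x)\in\R^+\times\R^d,\\
(\rho,u)(t=0)=(\rho_0,u_0),&x\in\R^d.
\end{cases}
\end{equation}
Here $\rho$ is the density, which tends to $1$ at infinity, $u$ is the velocity, and the pressure $P$ is any smooth function on $(0,\infty)$. The Lam\'e operator $\A=\mu\Delta+(\lambda+\mu)\na\D$ has constant coefficients with $\mu>0$ and $2\mu+d\lambda\ge0$, so that $\lambda+\mu\ge0$.

For a heat-conducting ideal gas with temperature $\theta$, the equations are
\begin{equation}\label{nsf}
\begin{cases}
\pa_t\rho+\D(\rho u)=0,\\
\rho(\pa_tu+u\cdot\na u)-\A u+\na(\rho\theta)=0,\\
c_v\rho(\pa_t\theta+u\cdot\na\theta)+\rho\theta\D u-k_0\Delta\theta=\frac\mu2|\na u+\na^\top u|^2+\lambda(\D u)^2,
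\end{cases}
\end{equation}
with constants $c_v,k_0>0$.

\subsection{A review of related results}

Local smooth solutions go back to Nash \cite{Na}. Global finite energy weak solutions were constructed by Lions \cite{Li} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Smooth solutions with large data can implode \cite{MRRS}.

Up to a change of the pressure law, \eqref{cns} is invariant under
\[
(\rho,u)(t,x)\mapsto\big(\rho(\Lambda^2t,\Lambda x),\Lambda u(\Lambda^2t,\Lambda x)\big),\qquad\Lambda>0 .
\]
Thus $\B^{d/p}_{p,r}\times\B^{d/p-1}_{p,r}$ is a critical space for $(\rho-1,u)$. The case $p=r=2$ corresponds to the theorem of Fujita and Kato \cite{FK} for incompressible fluids. Danchin \cite{D00,D01,D14} developed the critical theory for \eqref{cns} with $r=1$, and Guo, Yang and Zhang completed it by proving continuous dependence.

\begin{theorem}[\cite{D14,GYZ}]\label{known}
Let $d\ge2$ and $1\le p<2d$. Suppose that $(\rho_0-1,u_0)\in\B^{d/p}_{p,1}\times\B^{d/p-1}_{p,1}$ and that $\rho_0-1$ is small. Then \eqref{cns} has a unique local solution with
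\[
\rho-1\in\mathcal C([0,T];\B^{d/p}_{p,1}),\qquad u\in\mathcal C([0,T];\B^{d/p-1}_{p,1})\cap L^1(0,T;\B^{d/p+1}_{p,1}),
\]
and this solution depends continuously on the data.
\end{theorem}

For global results in these spaces see \cite{CD,CMZ1,Ha,GSY,CG}, and for \eqref{nsf} see \cite{ChD}. The known negative results concern large $p$. Chen, Miao and Zhang \cite{CMZ2} proved norm inflation in $\R^3$ when $p>6$ for \eqref{cns} and when $p>3$ for \eqref{nsf}. Iwabuchi and Ogawa \cite{IO} treated the endpoint $p=2d$ for \eqref{cns}. See also \cite{CW,YL}. To our knowledge it has remained open whether \eqref{cns} is well-posed for $p<2d$ and $r>1$, and in particular whether the Fujita--Kato theorem has a counterpart in $\dot H^{d/2}\times\dot H^{d/2-1}$.

The corresponding question has been answered for two incompressible models. Chen, Nie and Ye \cite{CNY} proved ill-posedness for $r>1$ for the non-resistive MHD equations (see \cite{BGG,W} for later developments). Li, Yu and Zhu \cite{LYZ} did so for an Oldroyd-B model. We start from the idea of \cite{LYZ} and answer the question for compressible fluids.

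\subsection{Main Results}

Let $H^\infty=\bigcap_sH^s(\R^d)$. A solution of \eqref{cns} is called \emph{smooth} on $[0,T]$ if $(\log\rho,u)\in\mathcal C^1([0,T];H^\infty)$. We write $\mathcal Q=\na\Delta^{-1}\D$.

\begin{theorem}\label{th1}
Let $d\ge2$ and $\log\rho_0,u_0\in H^\infty$. There are $v_n\in\mathcal S(\R^d)$ and $T_n\to0$ such that
\begin{equation}\label{small}
\|v_n\|_{L^2}+\|v_n\|_{\B^{d/p-1}_{p,r}}\to0\qquad\text{for all }1\le p\le\infty,\ 1<r\le\infty,
\end{equation}
and the solution $(\rho_n,u_n)$ of \eqref{cns} with data $(\rho_0,u_0+v_n)$ is smooth on $[0,T_n]$. The sequences can be chosen to have either one of the following properties.
\begin{itemize}
\item[(i)] $\|\rho_n(T_n)-1\|_{\B^0_{\infty,\infty}}\to\infty$.
\item[(ii)] $\|\rho_n(T_n)-1\|_{\B^{d/p}_{p,\infty}}\to\infty$ for every $1\le p<\infty$, while
\[
\sup_{0\le t\le T_n}\|\rho_n(t)-\rho_0\|_{L^\infty}+\|\mathcal Qv_n\|_{\B^{d-1}_{1,1}}\to0 .
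\]
\end{itemize}
\end{theorem}

\begin{remark}
Every $\B^{d/p}_{p,r}$ embeds in $\B^0_{\infty,\infty}$. Hence (i) shows that the condition $r=1$ in Theorem \ref{known} is necessary, even for $\rho_0\equiv1$. By (ii), well-posedness in $\dot H^{d/2}\times\dot H^{d/2-1}$ is not restored by requiring the density to be close to $1$ in $L^\infty$ and the potential part of the velocity to be small in $\B^{d/2-1}_{2,1}$.
\end{remark}

\begin{remark}
Huang, Li and Xin \cite{HLX} proved a uniform upper bound on the density for data of small energy with $u_0$ bounded in $\dot H^\beta(\R^3)$, $1/2<\beta\le1$. By (i), this bound fails for $\beta=1/2$.
\end{remark}

Our second result is a non-existence theorem. Let $P(\rho)=\rho^\gamma$ with $\gamma>1$, and put $\Pi(\rho)=(\rho^\gamma-1-\gamma(\rho-1))/(\gamma-1)$. A \emph{finite energy weak solution} on $[0,T]$ is a pair $\rho\ge0$, $u\in L^2(0,T;H^1)$ which satisfies \eqref{cns}, including the initial condition, in the sense of distributions, and for which
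\[
\int\Big(\frac{\rho|u|^2}2+\Pi(\rho)\Big)(t)\dd x+\int_0^t\!\!\int\big(\mu|\na u|^2+(\lambda+\mu)(\D u)^2\big)\dd x\dd s\le\int\Big(\frac{\rho_0|u_0|^2}2+\Pi(\rho_0)\Big)\dd x
\]
for a.e. $t$. For a ball $B$, let $\B^0_{\infty,\infty}(B)$ be the space of restrictions to $B$, with the quotient norm.

\begin{theorem}\label{th2}
Let $d\ge2$, $P(\rho)=\rho^\gamma$ with $\gamma>1$, and $\log\rho_0\in H^\infty$. Let $Y$ be either $L^2$ or the closure of $\mathcal S$ in $L^2\cap\B^{d/p-1}_{p,r}$, where $1\le p\le\infty$ and $1<r\le\infty$. There is a dense $G_\delta$ set $\mathcal G\subset Y$ such that, for $u_0\in\mathcal G$ and $T>0$, every finite energy weak solution of \eqref{cns} on $[0,T]$ satisfies
\[
\rho\notin L^\infty\big(0,T;\B^0_{\infty,\infty}(B)\big)\qquad\text{for every ball }B\subset\R^d .
\]
\end{theorem}

\begin{remark}
Take $\rho_0\equiv1$ and $Y=H^{d/2-1}$. Then there are arbitrarily small $u_0\in H^{d/2-1}$ for which no finite energy weak solution has its density in $L^\infty(0,T;H^{d/2}(B))$ or in $L^\infty((0,T)\times B)$, for any $T$ and $B$. The statement concerns the supremum over $(0,T)$. We make no claim about a fixed positive time.
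\end{remark}

\begin{theorem}\label{th3}
Let $d\ge2$. There are $\rho_0^n\ge1$ and $u_0^n$ with $\rho_0^n-1,u_0^n\in\mathcal S(\R^d)$, and times $T_n\to0$, such that
\[
\|\rho^n_0-1\|_{\B^{d/p}_{p,r}}+\|u_0^n\|_{\B^{d/p-1}_{p,1}}\to0\qquad\text{for all }1\le p\le\infty,\ 1<r\le\infty,
\]
the solution of \eqref{nsf} with data $(\rho^n_0,u^n_0,1)$ is smooth on $[0,T_n]$, and its density satisfies $\|\rho_n(T_n)-1\|_{\B^0_{\infty,\infty}}\to\infty$.
\end{theorem}

\subsection{Main Idea}

In \cite{LYZ}, which builds on \cite{CNY}, the transported unknown is initially a sum of concentric bumps at different scales. Their amplitudes are small in $\ell^r$ and large in $\ell^1$. The sum is therefore large at the common center, where it multiplies a single velocity packet of much higher frequency, and the product is read off along the flow. We prove Theorem \ref{th3} in this way.

That argument needs initial densities which are large in $L^\infty$. For Theorem \ref{th1} we place the concentric bumps in the velocity instead. At small scales the pressure is negligible, so we first work with
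\begin{equation}\label{pl}
\pa_t\rho+\D(\rho u)=0,\qquad\rho(\pa_tu+u\cdot\na u)=\A u,\qquad\rho(0)=1 .
\end{equation}
If $X$ is the flow of $u$, then
\begin{equation}\label{jac}
\rho(t,X(t,y))=1/\det DX(t,y).
\end{equation}
A packet $\ep NV(Nx)$ with $V=-\A W$ is dissipated in a time of order $N^{-2}$. To first order it displaces the particles by $\ep N^{-1}W(Nx)$, and so it multiplies $DX(t,0)$ by $I+\ep S$, where $S=DW(0)$. A sum of $J$ packets with $\ep=n/J$ and widely separated frequencies has critical norm of order $nJ^{1/r-1}$, which is small. Its total deformation is nevertheless
\[
(I+nS/J)^J\approx e^{nS}.
\]
One more packet, of still higher frequency, acts before all the others and leaves a ripple of height $1/n$ in the density. If $S=-I$, the other packets multiply this height by $e^{dn}$. If $S=\mathrm{diag}(-1,1,0,\dots,0)$, they keep the height and divide one width by $e^n$. The use of a large Lagrangian deformation to amplify a high-frequency perturbation is due to Bourgain and Li \cite{BL}.

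The difficulty is that these solutions are large in the spaces of Theorem \ref{known}. Both the admissible amplitude of a new packet and the constant in the quadratic error must be independent of the solution already built. Proposition \ref{scale} achieves this by means of two linear estimates that use no derivative of the density.

\medskip
{\bf Organization of this paper.} Section \ref{sec2} contains the notation and the linear estimates. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

{\bf Notation.} We write $Dv=(\pa_jv_i)_{ij}$ for the Jacobian matrix, $\|\cdot\|_s$ for the norm of $L^s(\R^d)$, and $Q_R(t,x)=(t-R^2,t]\times B(x,R)$. Besov spaces are defined as in \cite{BCD}. We use the following facts from \cite[Chapter 2]{BCD}:
\begin{align}
&\B^{s+d/p_1}_{p_1,r_1}\hookrightarrow\B^{s+d/p_2}_{p_2,r_2}&&(p_1\le p_2,\ r_1\le r_2),\label{emb}\\
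&\|f(\cdot+h)-f\|_p\le C|h|^{d/p}\|f\|_{\B^{d/p}_{p,\infty}}&&(d<p<\infty),\label{diff}\\
&\Big|\int f(x+\ell y)\phi(y)\dd y\Big|\le C_\phi\|f\|_{\B^0_{\infty,\infty}}&&\Big(\phi\in\mathcal C_c^\infty,\ \int\phi=0,\ \ell>0\Big).\label{test}
\end{align}
The last inequality holds because $\phi\in\B^0_{1,1}$.

Throughout the paper $q=2(d+2)$, and $m\in(1,2)$ is fixed so close to $2$ that
\begin{equation}\label{m}
\mu(m-1)-\tfrac14(\lambda+\mu)(2-m)^2\ge\mu/2 .
\end{equation}
We put $\kappa=d/m-1>0$ and $\kappa'=\kappa m/q$. Then $0<\kappa'<\min\{\kappa,1/2\}$.

The classical local theory (see \cite{Na,VH} and \cite[Chapter 10]{BCD}) gives the following. For $\log\rho_0,u_0\in H^\infty$ and any smooth $P$, including $P=0$, system \eqref{cns} has a unique maximal smooth solution. It can be continued as long as $(\log\rho,u)$ stays bounded in $H^{d+2}$. The same holds for \eqref{nsf} when $\theta$ minus a constant belongs to $H^\infty$, with this difference added to the list of unknowns.

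\begin{lemma}\label{cont}
Let $(\rho,u)$ be a smooth solution of \eqref{pl} on $[0,T^*)$, where $T^*<\infty$. If $u$ and $\na u$ are bounded and uniformly H\"older continuous on $[0,T^*)\times\R^d$, then the solution extends beyond $T^*$.
\end{lemma}

\begin{proof}
Put $a=\log\rho$. The flow and its inverse are uniformly Lipschitz. Integrating $(\pa_t+u\cdot\na)a=-\D u$ along the flow shows that $a$ is bounded and uniformly H\"older continuous. The Schauder estimate \cite[Chapter VII]{LSU} for the parabolic system $\pa_tu-e^{-a}\A u=-u\cdot\na u$ then bounds $\na^2u$. The transport equation for $\na a$ bounds $\na a$.

Let $s=d+2$. For $|\alpha|\le s$ we have the usual commutator estimate
\[
\|[\pa^\alpha,f]h\|_2\le C\big(\|\na f\|_\infty\|h\|_{H^{s-1}}+\|\na f\|_{H^{s-1}}\|h\|_\infty\big).
\]
With it, the $H^s$ energy estimate gives
\[
\frac{\mathrm d}{\mathrm dt}\|(a,u)\|^2_{H^s}+c\|\na u\|_{H^s}^2\le C\|(a,u)\|^2_{H^s},
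\]
where $c,C>0$ depend only on the bound for $\|a\|_{W^{1,\infty}}+\|u\|_{W^{2,\infty}}$. Gronwall's lemma concludes the proof.
\end{proof}

The next two lemmas concern the linear system
\begin{equation}\label{lin}
\rho(\pa_tz+u\cdot\na z)-\A z=f,\qquad L^{-1}\le\rho\le L .
\end{equation}
Their constants $C_L$ depend only on $L,d,\mu,\lambda$.

\begin{lemma}\label{Lm}
Let $(\log\rho,u)$ and $z$ belong to $\mathcal C^1([0,T];H^\infty)$ and satisfy \eqref{lin}, with $\pa_t\rho+\D(\rho u)=0$ and $z(0)=0$. If $f\in L^1(0,T;L^1\cap L^m)$, then
\[
\|z\|_{L^\infty_TL^m}+\|\na z\|_{L^2_TL^m}\le C_L\|f\|_{L^1_TL^m}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=(|z|^2+\epsilon^2)^{1/2}$, so that $|\na\zeta|\le|\na z|$. By \eqref{m},
\begin{align*}
-\int\A z\cdot\zeta^{m-2}z
&=\int\zeta^{m-2}\Big[\mu|\na z|^2-\mu(2-m)|\na\zeta|^2\\
&\qquad\qquad+(\lambda+\mu)\Big((\D z)^2-(2-m)\D z\,\frac{z\cdot\na\zeta}\zeta\Big)\Big]
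\ge\frac\mu2\int\zeta^{m-2}|\na z|^2 .
\end{align*}
Multiplying \eqref{lin} by $\zeta^{m-2}z$ and using the continuity equation, we get
\[
\frac1m\frac{\mathrm d}{\mathrm dt}\int\rho(\zeta^m-\epsilon^m)+\frac\mu2\int\zeta^{m-2}|\na z|^2\le\int|f||z|^{m-1}.
\]
The right side is integrable in time, because $z$ is bounded and $f\in L^1_TL^1$. We integrate, let $\epsilon\to0$ and use Fatou's lemma. This shows that $z\in L^\infty_TL^m$ and that
\[
\|z\|^m_{L^\infty_TL^m}+\int_0^T\!\!\int_{\{z\ne0\}}|z|^{m-2}|\na z|^2\le C_L\|f\|_{L^1_TL^m}\|z\|_{L^\infty_TL^m}^{m-1}.
\]
It remains to apply H\"older's inequality in the form $\|\na z\|_m^2\le\|z\|_m^{2-m}\int_{\{z\ne0\}}|z|^{m-2}|\na z|^2$.
\end{proof}

\begin{lemma}\label{int}
There is $\eta=\eta(d,\mu,\lambda)\in(0,1)$, independent of $L$, with the following property. Let $z\in W^{1,2}_q(Q_R)$ solve \eqref{lin} in $Q_R=Q_R(t,x)$. Suppose that $\operatorname{osc}_{Q_R}\log\rho\le\eta$ and $R|u|\le2$ in $Q_R$. Then
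\begin{equation}\label{inte}
R^{-1}|z|+|\na z|\le C_L\sup_{t-R^2<s\le t}\Big(R^{-2-\kappa}\|z(s)\|_m+R^{1-d/q}\|f(s)\|_q\Big)\quad\text{in }Q_{R/2}(t,x).
\end{equation}
The right side also bounds $R^{-1/2}[z]+R^{1/2}[\na z]$, where $[\,\cdot\,]$ is the parabolic H\"older seminorm of exponent $1/2$ on $Q_{R/2}(t,x)$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$ and $(t,x)=(0,0)$. Let $\zeta\in W^{1,2}_q$ have compact support in $(-\infty,0]\times\R^d$, and let $\rho_*>0$ be a constant. The Helmholtz decomposition and maximal regularity for the heat equation give
\[
\|\rho_*\pa_t\zeta\|_{L^q_{t,x}}+\|\na^2\zeta\|_{L^q_{t,x}}\le C_0\|\rho_*\pa_t\zeta-\A\zeta\|_{L^q_{t,x}} .
\]
Rescaling time shows that $C_0$ does not depend on $\rho_*$. Choose $\eta$ with $e^\eta-1\le1/(2C_0)$, and let $\rho_*$ be a value of $\rho$ in $Q_1$. For $\zeta$ supported in $Q_1$, the estimate then remains true with $2C_0\|\rho\pa_t\zeta-\A\zeta\|_{L^q_{t,x}}$ on the right.

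Put $\Phi(s)=\|z\|_{W^{1,2}_q(Q_s)}$ and let $1/2\le s<s'\le1$. Taking for $\zeta$ the product of $z$ and a cutoff between $Q_s$ and $Q_{s'}$, we find
\[
\Phi(s)\le C_L\|f\|_{L^q(Q_1)}+C_L(s'-s)^{-2}\|(z,\na z)\|_{L^q(Q_{s'})}.
\]
By the Gagliardo--Nirenberg inequalities, there is $\sigma=\sigma(d)$ such that
\[
\|(z,\na z)\|_{L^q(Q_{s'})}\le\epsilon\Phi(s')+C\epsilon^{-\sigma}\|z\|_{L^1(Q_1)},\qquad0<\epsilon<1 .
\]
Hence $\Phi(s)\le\frac12\Phi(s')+C_L(s'-s)^{-2-2\sigma}(\|z\|_{L^1(Q_1)}+\|f\|_{L^q(Q_1)})$. The standard iteration lemma \cite[Lemma V.3.1]{Gi} gives
\[
\Phi(1/2)\le C_L\big(\|z\|_{L^1(Q_1)}+\|f\|_{L^q(Q_1)}\big).
\]
Since $1-(d+2)/q=1/2$, the embedding theorem \cite[Lemma II.3.3]{LSU} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We choose the profiles, add one packet to a solution of \eqref{pl}, iterate this step, restore the pressure, and finally bound the density from below. In Sections \ref{s31}--\ref{s33}, the constants $C$ and those implicit in $O(\cdot)$ depend only on $d,\mu,\lambda$ and the function $g$ below.

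\subsection{Construction of the profiles}\label{s31}

Let $\widehat g\in\mathcal C_c^\infty(\{1<|\xi|<2\})$ be radial, non-negative and normalized so that $D^2g(0)=-I$. Then $g$ is real and $\pa_1^2\pa_2^2g(0)>0$. Define
\[
W^{\rm c}=\na g,\qquad W^{\rm s}=\frac{(-\pa_1\pa_2^2g,\ \pa_1^2\pa_2g,\ 0,\dots,0)}{\pa_1^2\pa_2^2g(0)} .
\]
Clearly $\D W^{\rm s}=0$. Since $g$ is even in each variable,
\[
DW^{\rm c}(0)=-I,\qquad DW^{\rm s}(0)=\mathrm{diag}(-1,1,0,\dots,0).
\]
For $W\in\{W^{\rm c},W^{\rm s}\}$ we put $V=-\A W$. The semigroup $e^{t\A}$ acts on $V$ as $e^{(\lambda+2\mu)t\Delta}$ in the first case and as $e^{\mu t\Delta}$ in the second. Consequently there is $\beta>0$ such that $w^L(t,x)=\ep N(e^{N^2t\A}V)(Nx)$ satisfies
\begin{equation}\label{wL}
\|\na^kw^L(t)\|_s\le C\ep N^{1+k-d/s}e^{-2\beta N^2t},\qquad k=0,1,2,\quad1\le s\le\infty,
\end{equation}
and
\begin{equation}\label{disp}
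\int_0^1Dw^L(t,y)\dd t=\ep DW(Ny)+O(\ep e^{-2\beta N^2}).
\end{equation}

\subsection{Adding one packet}

\begin{proposition}\label{scale}
There are $\ep_0>0$ and $C_*$, depending only on $d,\mu,\lambda,g$, with the following property. Let $(\bar\rho,\bar u)$ be any smooth solution of \eqref{pl} on $[0,1]$, with flow $\bar X$. Let $W\in\{W^{\rm c},W^{\rm s}\}$ and $0<\ep\le\ep_0$. For all sufficiently large $N$, the solution $(\rho,u)$ of \eqref{pl} with
\[
u(0,x)=\bar u(0,x)+\ep NV(Nx)
\]
is smooth on $[0,1]$, and its flow $X$ satisfies
\begin{equation}\label{def}
\big|D\bar X(1,y)^{-1}DX(1,y)-I-\ep DW(Ny)\big|\le C_*\ep^2\qquad\text{for all }y\in\R^d .
\end{equation}
Moreover $|\log(\rho/\bar\rho)|\le C_*\ep$ on $[0,1]\times\R^d$, and $|\log(\rho/\bar\rho)|\le C_*\ep^2$ if $W=W^{\rm s}$.
\end{proposition}

\begin{proof}
We write $\bC$ for constants that may also depend on $(\bar\rho,\bar u)$ and $\ep$, but not on $N$. We always take $N$ large in terms of these constants. Put
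\[
w=u-\bar u,\qquad z=w-w^L,\qquad b=\log(\rho/\bar\rho),\qquad\ell(t)=\max\{N^{-1},\sqrt{t/2}\}.
\]
Then $z(0)=0$ and $b(0)=0$. The function $z$ solves \eqref{lin} with $f=f_1+f_2$, where
\begin{align*}
f_1&=(1-\rho)\A w^L-\rho u\cdot\na w^L-\rho w^L\cdot\na\bar u,\\
f_2&=-(\rho-\bar\rho)(\pa_t\bar u+\bar u\cdot\na\bar u)-\rho z\cdot\na\bar u .
\end{align*}
The function $b$ solves
\begin{equation}\label{b}
(\pa_t+u\cdot\na)b=-\D w-w\cdot\na\log\bar\rho .
\end{equation}
Let $A=1+\int_0^\infty\|\D e^{t\A}V\|_\infty\dd t$, and require $4A\ep_0\le\eta$. We argue on an interval $[0,T]\subset[0,1]$ on which the solution is smooth and
\begin{equation}\label{boot}
\|b(t)\|_\infty\le A\ep,\qquad\ell(t)\|z(t)\|_\infty\le\ep .
\end{equation}
No constant will depend on $T$.

\medskip
{\bf Step 1: estimates in $L^m$.} Since $\bar\rho(0)=1$, we obtain from \eqref{wL} and \eqref{boot} that
\begin{equation}\label{rough}
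|\rho-1|\le C\ep+\bC t,\qquad|u|\le\bC+C\ep N .
\end{equation}
Using $te^{-\beta N^2t}\le CN^{-2}$, we deduce for $1\le s\le\infty$ that
\begin{equation}\label{f1}
\|f_1(t)\|_s\le(C\ep^2+\bC N^{-1})N^{3-d/s}e^{-\beta N^2t}\le C\ep^2N^{3-d/s}e^{-\beta N^2t}.
\end{equation}
In particular $\|f_1\|_{L^1_TL^m}\le C\ep^2N^{-\kappa}$. Each term of $f_2$ contains two factors in $L^2\cap L^\infty$, so Lemma \ref{Lm} applies and
\[
Z(t):=\|z\|_{L^\infty_tL^m}+\|\na z\|_{L^2_tL^m}
\]
is finite. Integrate \eqref{b} along the flow, whose Jacobian is bounded above and below by \eqref{jac} and \eqref{boot}. This gives
\[
\|b(t)\|_m\le\bC\int_0^t\|w\|_{W^{1,m}}\dd s\le\bC\big(N^{-\kappa}+Z(t)\big).
\]
The same bound follows for $\|f_2(t)\|_m$. Lemma \ref{Lm} now yields $Z(t)\le\bC(N^{-\kappa}+\int_0^tZ)$, and therefore
\begin{equation}\label{Z}
Z(t)+\|b(t)\|_m+\|f_2(t)\|_m\le\bC N^{-\kappa}.
\end{equation}
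Choose $t_0>0$, depending only on $\bar\rho$, such that $1/2\le\bar\rho\le2$ for $t\le t_0$. On $[0,t_0]$, Lemma \ref{Lm} applies with $L=6$. Together with \eqref{f1} and \eqref{Z} it gives
\begin{equation}\label{zm}
\|z(t)\|_m\le(C\ep^2+\bC t)N^{-\kappa}.
\end{equation}
For $t\ge t_0$, this bound already follows from \eqref{Z}. Finally, interpolation between \eqref{Z} and \eqref{boot} gives
\begin{equation}\label{f2}
\|f_2(t)\|_q\le\bC\big(\|b(t)\|_q+\|z(t)\|_q\big)\le\bC N^{-\kappa'}\ell(t)^{-1}.
\end{equation}

\medskip
{\bf Step 2: pointwise estimates.} We claim that, with $\ell=\ell(t)$,
\begin{equation}\label{key}
\ell^{-1}\|z(t)\|_\infty+\|\na z(t)\|_\infty\le C\ep^2\ell^{-2}(N\ell)^{-\kappa}+\bC N^{-\kappa'}\ell^{-1}.
\end{equation}
For negative times set $\rho=\bar\rho=1$ and $u=z=f=0$. Since $z(0)=0$, the extension of $z$ is locally in $W^{1,2}_q$ and still solves \eqref{lin}. Choose $R_0\in(0,1]$, depending only on $(\bar\rho,\bar u)$, such that $2R_0^2\le t_0$, $R_0|\bar u|\le1$, and $\log\bar\rho$ oscillates by at most $\eta/2$ on every cylinder of radius $R_0$. Let $N\ge1/R_0$ and $R=\min\{\ell,R_0\}$.

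We check the hypotheses of Lemma \ref{int} on $Q_R(t,x)$. If $s\ge0$ and $t-R^2<s\le t$, then
\[
\ell(s)\ge\ell/\sqrt2,\qquad N^2s\ge N^2\ell^2-1 .
\]
Indeed, this is trivial when $\ell=1/N$, and otherwise $s\ge t/2=\ell^2$. Hence, for $\ep_0$ small,
\[
R|u|\le1+C\ep N\ell e^{-2\beta N^2\ell^2}+\sqrt2\,\ep\le2,\qquad\operatorname{osc}\log\rho\le\eta/2+2A\ep\le\eta .
\]

If $t\le2R_0^2$, then $R=\ell$ and we may take $L=6$. We insert \eqref{f1}, \eqref{zm} and \eqref{f2} in \eqref{inte} and use $t\le2\ell^2$. The left side of \eqref{key} is then at most
\[
C\ep^2\ell^{-2}(N\ell)^{-\kappa}+\bC(N\ell)^{-\kappa}+C\ep^2\ell^{-2}(N\ell)^{3-d/q}e^{-\beta N^2\ell^2}+\bC N^{-\kappa'}\ell^{-d/q}.
\]
This implies \eqref{key}, because $N\ell\ge1$, $\ell\le1$ and $\kappa'\le\min\{\kappa,1\}$.

If $t\ge2R_0^2$, then $R=R_0$, and $L$ depends on $\bar\rho$. The same three bounds give
\[
\bC\big(N^{-\kappa}+N^3e^{-\beta N^2R_0^2}+N^{-\kappa'}\big)\le\bC N^{-\kappa'} .
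\]
The claim is proved.

\medskip
{\bf Step 3: existence on $[0,1]$.} Observe that
\[
\int_0^1\ell^{-2}(N\ell)^{-\kappa}\dd t\le2+\frac4\kappa,\qquad\int_0^1\ell^{-1-\kappa'}\dd t\le C .
\]
Therefore \eqref{key} and \eqref{wL} imply, for large $N$,
\begin{equation}\label{Lip}
\int_0^T\|\na z\|_\infty\dd t\le C\ep^2,\qquad\int_0^T\big(\|w\|_\infty+t\|\na w\|_\infty\big)\dd t\le\bC N^{-\kappa'} .
\end{equation}
From \eqref{b}, \eqref{key} and \eqref{Lip} we obtain
\begin{equation}\label{bb}
\|b(t)\|_\infty\le\int_0^T\|\D w^L\|_\infty\dd t+C\ep^2\le(A-1)\ep+C\ep^2,\qquad\ell(t)\|z(t)\|_\infty\le C\ep^2 .
\end{equation}
For $\ep_0$ small this improves \eqref{boot} strictly. By continuity, \eqref{boot} holds for all $t\le1$ in the interval of existence. Since $R\ge1/N$, Lemma \ref{int} also bounds the H\"older norms of $z$ and $\na z$ uniformly on this interval. By Lemma \ref{cont}, the solution is smooth on $[0,1]$.

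The assertions on $\log(\rho/\bar\rho)$ follow from \eqref{bb}, because $\D w^L=0$ when $W=W^{\rm s}$.

\medskip
{\bf Step 4: the deformation.} Put $\bar F=D\bar X$ and $G=\bar F^{-1}DX$. Then
\[
\pa_tG=\mathcal BG,\qquad G(0)=I,\qquad\mathcal B=\bar F^{-1}\big(Dw(X)+D\bar u(X)-D\bar u(\bar X)\big)\bar F .
\]
We have $|\bar F^{\pm1}-I|\le\bC t$. By \eqref{Lip} and Gronwall's lemma, $|X-\bar X|\le\bC N^{-\kappa'}$. By \eqref{rough}, $|X(t,y)-y|\le(\bC+C\ep N)t$. It follows that
\[
|\mathcal B(t,y)-Dw^L(t,y)|\le\|Dz\|_\infty+\bC t\|Dw\|_\infty+\bC N^{-\kappa'}+(\bC+C\ep N)t\|D^2w^L\|_\infty .
\]
By \eqref{wL} and \eqref{Lip}, the integral of the right side over $[0,1]$ is at most $C\ep^2$ for large $N$. Thus $\int_0^1|\mathcal B|\dd t\le C\ep$, and
\[
G(1,y)=I+\int_0^1\mathcal B(t,y)\dd t+O(\ep^2)=I+\int_0^1Dw^L(t,y)\dd t+O(\ep^2).
\]
Now \eqref{def} follows from \eqref{disp}.
\end{proof}

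\subsection{Construction and estimation of initial data}\label{s33}

\begin{proposition}\label{stack}
Let $W\in\{W^{\rm c},W^{\rm s}\}$ and $S=DW(0)$. For every large integer $n$ there are a smooth solution $(\varrho_n,U_n)$ of \eqref{pl} on $[0,1]$ with $U_n(0)\in\mathcal S$, a point $y_n$ and a number $h_n>0$ such that
\begin{align}
&\|U_n(0)\|_{\B^{d-1}_{1,r}}\le C\big(n2^{-n(1-1/r)}+n^{-1}\big),&&1\le r\le\infty,\label{U0}\\
&\varrho_n(1,y_n+h_ne^{nS}x)=e^{-n\tr S}\big(1-n^{-1}\Delta g(x)+O(n^{-2})\big),&&|x|\le1 .\label{ripple}
\end{align}
If $W=W^{\rm s}$, then in addition
\begin{equation}\label{extra}
\sup_{0\le t\le1}\|\log\varrho_n(t)\|_\infty+\|\mathcal QU_n(0)\|_{\B^{d-1}_{1,1}}\le Cn^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J\ge2^n$ and $\ep=n/J\le\ep_0$. Starting from the rest state $(1,0)$, apply Proposition \ref{scale} $J$ times, with the profile $W$ and with frequencies $N_1<\dots<N_J$ that are powers of $2$. Let $X_j$ be the flow after $j$ steps. By \eqref{def},
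\[
DX_j(1,0)=DX_{j-1}(1,0)\big(I+\ep S+O(\ep^2)\big).
\]
Hence $|e^{-nS}DX_J(1,0)-I|\le Ce^{Cn}n^2/J$, whatever the frequencies are. We fix $J$ so that this is at most $n^{-2}$.

Apply Proposition \ref{scale} once more, with the profile $W^{\rm c}$, the amplitude $1/n$ and a power of two $N>N_J$. We take $N$ so large that
\[
|e^{-nS}DX_J(1,y/N)-I|\le2n^{-2}\qquad\text{for }|y|\le2 .
\]
Call the resulting solution $(\varrho_n,U_n)$ and its flow $X$. Its initial velocity is
\begin{equation}\label{data}
U_n(0,x)=-\frac nJ\sum_{j=1}^JN_j(\A W)(N_jx)-\frac1nN(\A W^{\rm c})(Nx).
\end{equation}
The functions $N_j(\A W)(N_jx)$ all have the same $\B^{d-1}_{1,1}$ norm, and each dyadic block meets a bounded number of them. So $\|U_n(0)\|_{\B^{d-1}_{1,r}}\le C(nJ^{1/r-1}+n^{-1})$, which gives \eqref{U0}.

If $W=W^{\rm s}$, the sum in \eqref{data} is divergence free. Moreover $|\log\varrho_n|\le C_*(J\ep^2+n^{-1})\le C/n$. This proves \eqref{extra}.

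To prove \eqref{ripple}, put $y_n=X(1,0)$, $h_n=1/N$ and
\[
\Psi(y)=Ne^{-nS}\big(X(1,y/N)-y_n\big).
\]
Then $\Psi(0)=0$, and \eqref{def} gives
\[
D\Psi(y)=I+n^{-1}D^2g(y)+O(n^{-2}),\qquad|y|\le2 .
\]
Let $|x|\le1$. For large $n$, the map $y\mapsto x+y-\Psi(y)$ is a contraction of $\{|y|\le2\}$ into itself. So $x=\Psi(y)$ for some $y$ with $|y|\le2$ and $|y-x|\le C/n$. By \eqref{jac},
\[
\varrho_n(1,y_n+h_ne^{nS}x)=\frac{e^{-n\tr S}}{\det D\Psi(y)}=e^{-n\tr S}\big(1-n^{-1}\Delta g(y)+O(n^{-2})\big).
\]
Replacing $\Delta g(y)$ by $\Delta g(x)$ costs another $O(n^{-2})$ in the bracket.
\end{proof}

\subsection{Local existence for \eqref{cns} with concentrated data}

\begin{proposition}\label{trans}
Let $\log\rho_0,u_0\in H^\infty$, $x_0\in\R^d$ and $M=\rho_0(x_0)$. Let $(\varrho,U)$ be a smooth solution of \eqref{pl} on $[0,1]$, and put $T_\Lambda=M\Lambda^{-2}$. For large $\Lambda$, the solution $(\rho,u)$ of \eqref{cns} with data
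\[
\big(\rho_0,\ u_0+M^{-1}\Lambda U(0,\Lambda(\cdot-x_0))\big)
\]
is smooth on $[0,T_\Lambda]$, and
\begin{equation}\label{conv}
\lim_{\Lambda\to\infty}\ \sup_{t\le T_\Lambda,\ x\in\R^d}\Big|\log\frac{\rho(t,x)}{\rho_0(x)\,\varrho(t/T_\Lambda,\Lambda(x-x_0))}\Big|=0 .
\end{equation}
\end{proposition}

\begin{proof}
Use the variables $\tau=\Lambda^2t\in[0,M]$ and $y=\Lambda(x-x_0)$, and divide the velocity by $\Lambda$. With $a=\log\rho$ and $H'(a)=P'(e^a)$, system \eqref{cns} becomes
\begin{equation}\label{resc}
\pa_\tau a+u\cdot\na a+\D u=0,\qquad\pa_\tau u+u\cdot\na u-e^{-a}\A u+\Lambda^{-2}\na H(a)=0 .
\end{equation}
Let $(a^\Lambda,u^\Lambda)$ be the local smooth solution with data $(\rho_0,u_0)$, written in these variables. For large $\Lambda$ it is defined on $[0,M]$. The function $a^\Lambda$ is uniformly bounded and tends to $\log M$ locally uniformly. The functions $\na a^\Lambda$ and $u^\Lambda$ are $O(\Lambda^{-1})$ in every $W^{k,\infty}$.

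Put $\hat a=\log\varrho(\tau/M,y)$ and $\hat u=M^{-1}U(\tau/M,y)$. Then $(\log M+\hat a,\hat u)$ solves \eqref{resc} without the pressure term. Hence $(a^*,u^*)=(a^\Lambda+\hat a,u^\Lambda+\hat u)$ solves \eqref{resc} up to the errors
\begin{align*}
E_1&=u^\Lambda\cdot\na\hat a+\hat u\cdot\na a^\Lambda,\\
E_2&=u^\Lambda\cdot\na\hat u+\hat u\cdot\na u^\Lambda+(M^{-1}-e^{-a^\Lambda})e^{-\hat a}\A\hat u+e^{-a^\Lambda}(1-e^{-\hat a})\A u^\Lambda\\
&\quad+\Lambda^{-2}\na\big(H(a^\Lambda+\hat a)-H(a^\Lambda)\big).
\end{align*}
Let $s=d+2$. By dominated convergence, $E=(E_1,E_2)\to0$ in $L^2(0,M;H^s)$. Also $(a^*,u^*)$ is bounded in $W^{s+2,\infty}$, uniformly in $\Lambda$ and $\tau$.

The difference $(b,w)=(a-a^*,u-u^*)$ vanishes at $\tau=0$ and solves
\[
\pa_\tau b+u\cdot\na b=-\D w-w\cdot\na a^*-E_1,\qquad\pa_\tau w-e^{-a}\A w=F-E_2,
\]
where
\[
F=-u\cdot\na w-w\cdot\na u^*+(e^{-a}-e^{-a^*})\A u^*-\Lambda^{-2}\na\big(H(a)-H(a^*)\big).
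\]
As long as $\|(b,w)\|_{H^s}\le1$, we have, with constants independent of $\Lambda$ and for $|\alpha|\le s$,
\begin{gather*}
\|F\|_{H^{s-1}}\le C\|(b,w)\|_{H^s},\\
\|[\pa^\alpha,u\cdot\na]b\|_2\le C\|b\|_{H^s},\qquad\|[\pa^\alpha,e^{-a}]\A w\|_2\le C\|\na w\|_{H^s}.
\end{gather*}
The $H^s$ energy estimate therefore gives
\begin{equation}\label{Hs}
\frac{\mathrm d}{\mathrm d\tau}\|(b,w)\|_{H^s}^2+c\|\na w\|^2_{H^s}\le C\|(b,w)\|_{H^s}^2+C\|E\|_{H^s}^2 .
\end{equation}
By Gronwall's lemma and the continuation criterion, the solution exists on $[0,M]$ for large $\Lambda$, and $b\to0$ in $L^\infty(0,M;H^s)$. Finally $a^\Lambda(\tau)-a^\Lambda(0)=O(\Lambda^{-2})$ uniformly, and \eqref{conv} follows.
\end{proof}

\subsection{Norm inflation}\label{s35}

Fix $x_0\in\R^d$ and put $M=\rho_0(x_0)$. Apply Proposition \ref{trans} to $(\varrho_n,U_n)$, with $\Lambda=\Lambda_n$ a large power of $2$, and set
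\[
v_n=M^{-1}\Lambda_nU_n(0,\Lambda_n(\cdot-x_0)),\quad T_n=M\Lambda_n^{-2},\quad x_n=x_0+\frac{y_n}{\Lambda_n},\quad\ell_n=\frac{h_n}{\Lambda_n}.
\]
By \eqref{U0}, scale invariance and \eqref{emb}, $v_n\to0$ in all the Besov spaces in \eqref{small}. If $d=2$, these include $\B^0_{2,2}=L^2$. If $d\ge3$, then $\|v_n\|_2=M^{-1}\Lambda_n^{1-d/2}\|U_n(0)\|_2\le1/n$ for large $\Lambda_n$. This proves \eqref{small}.

We also take $\Lambda_n$ so large that $T_n\le1/n$, the supremum in \eqref{conv} is at most $n^{-2}$, and the ellipsoid $\{x_n+\ell_ne^{nS}x:|x|\le1\}$ lies in $B(x_0,n^{-2})$. Then \eqref{ripple} yields
\begin{equation}\label{final}
\rho_n(T_n,x_n+\ell_ne^{nS}x)=Me^{-n\tr S}\big(1-n^{-1}\Delta g(x)+O(n^{-2})\big),\qquad|x|\le1,
\end{equation}
where the implicit constant now also depends on $\rho_0$. Note that $\Delta g$ is real analytic, tends to $0$ at infinity, and does not vanish identically.

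\medskip
{\bf Proof of (i).} Take $W=W^{\rm c}$, so that $S=-I$. Since $\Delta g$ is not constant on $B(0,1)$, we can fix $\phi\in\mathcal C_c^\infty(B(0,1))$ with $\int\phi=0$ and $\int\phi\Delta g\ne0$. By \eqref{final}, for large $n$,
\begin{equation}\label{low}
\Big|\int\rho_n(T_n,x_n+\ell_ne^{-n}x)\phi(x)\dd x\Big|\ge\frac{c\,e^{dn}}n .
\end{equation}
Assertion (i) follows from \eqref{test}.

\medskip
{\bf Proof of (ii).} Take $W=W^{\rm s}$, so that $\tr S=0$ and $e^{nS}e_1=e^{-n}e_1$. The smallness assertions follow from \eqref{extra} and \eqref{conv}.

By \eqref{emb} it is enough to prove inflation for $d<p<\infty$. The function $\Delta g(\cdot+e_1/2)-\Delta g$ does not vanish identically on $B(0,1/2)$, since otherwise $\Delta g$ would be periodic. Put $h=\frac12\ell_ne^{-n}e_1$. As $\det e^{nS}=1$, formula \eqref{final} gives, for large $n$,
\[
\|\rho_n(T_n,\cdot+h)-\rho_n(T_n)\|_p\ge c\,n^{-1}\ell_n^{d/p}.
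\]
By \eqref{diff}, we conclude that $\|\rho_n(T_n)-1\|_{\B^{d/p}_{p,\infty}}\ge c\,n^{-1}e^{nd/p}\to\infty$. Theorem \ref{th1} is proved.\hfill$\square$

\section{Proof of Theorem \ref{th2}}\label{sec4}

We combine Theorem \ref{th1} with weak--strong stability and Baire's theorem. The passage from norm inflation to generic loss of regularity by Baire's theorem is a known device; see for instance \cite{GG}.

\subsection{Stability of weak solutions}

The next lemma is a form of the relative energy estimate of Feireisl, Jin and Novotn\'y \cite{FJN}.

\begin{lemma}\label{ws}
Let $(\tilde\rho,\tilde u)$ be a smooth solution of \eqref{cns} on $[0,T]$ with $\tilde\rho(0)=\rho_0$, and let $B$ be a ball. There is a constant $C$ such that every finite energy weak solution with data $(\rho_0,u_0)$, where $\|u_0-\tilde u(0)\|_2\le1$, satisfies
\[
\|\rho(t)-\tilde\rho(t)\|_{L^1(B)}\le C\|u_0-\tilde u(0)\|_2\qquad\text{for a.e. }t\in(0,T).
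\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $(\tilde\rho,\tilde u)$, $T$ and $B$. Put $v=u-\tilde u$ and
\[
\Pi(\rho|\tilde\rho)=\Pi(\rho)-\Pi(\tilde\rho)-\Pi'(\tilde\rho)(\rho-\tilde\rho),\qquad\mathcal E(t)=\int\Big(\frac12\rho|v|^2+\Pi(\rho|\tilde\rho)\Big)\dd x .
\]
Test the momentum equation with $\tilde u$, and the equation for $\rho-1$ with $\frac12|\tilde u|^2-\Pi'(\tilde\rho)$. These $H^\infty$ test functions are admissible, because $\rho-1$, $\rho u$, $\rho u\otimes u$ and $P(\rho)-1$ belong to $L^\infty_T(L^1+L^2)$. Adding the energy inequality and using the equations for $(\tilde\rho,\tilde u)$, we obtain as in \cite{FJN}, for a.e. $t$,
\begin{align*}
\mathcal E(t)+\mu\int_0^t\|\na v\|_2^2\le\mathcal E(0)-\int_0^t\!\!\int\Big[&\rho(v\cdot\na\tilde u)\cdot v+(\gamma-1)\Pi(\rho|\tilde\rho)\D\tilde u\\
&+\frac{\rho-\tilde\rho}{\tilde\rho}\A\tilde u\cdot v\Big].
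\end{align*}
The space integrals of the first two terms in the bracket are bounded by $C\mathcal E$.

For the third term, note that $\Pi(\rho|\tilde\rho)\ge c(\rho-\tilde\rho)^2$ where $\tilde\rho/2\le\rho\le2\tilde\rho$, and $\Pi(\rho|\tilde\rho)\ge c(1+\rho)$ elsewhere. Let $\Omega=\{\rho<\tilde\rho/2\}$. Then
\[
\int_{\R^d\setminus\Omega}\big(|\rho-\tilde\rho||v|+|v|^2\big)\le C\mathcal E,\qquad|\Omega|\le C\mathcal E .
\]
We also have $|\Omega|\le C$, by the energy inequality and the inclusion $\Omega\subset\{\rho<3/4\}\cup\{\tilde\rho>3/2\}$. The H\"older and Gagliardo--Nirenberg inequalities then give $\|v\|_{L^2(\Omega)}\le\frac12\|v\|_2+C\|\na v\|_2$. Hence $\|v\|_2\le C(\mathcal E^{1/2}+\|\na v\|_2)$, and
\[
\int_\Omega|\rho-\tilde\rho||v|\le C|\Omega|^{1/2}\|v\|_2\le C\mathcal E+C\mathcal E^{1/2}\|\na v\|_2 .
\]
Young's inequality and Gronwall's lemma yield $\mathcal E(t)\le C\mathcal E(0)\le C\|u_0-\tilde u(0)\|_2^2$. Since $\|\rho-\tilde\rho\|_{L^1(B)}\le C(\mathcal E^{1/2}+\mathcal E)$, the lemma follows.
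\end{proof}

\subsection{Generic non-existence}

With $\phi$ as in \eqref{low}, define
\[
[f]_B=\sup\Big\{\Big|\int f(x+\ell y)\phi(y)\dd y\Big|:\ B(x,\ell)\subset B\Big\}.
\]
By \eqref{test}, $[f]_B\le C\|f\|_{\B^0_{\infty,\infty}(B)}$. For a ball $B$ and $k\in\mathbb N$, consider the set of $u_0\in Y$ such that every finite energy weak solution on $[0,1/k]$ with data $(\rho_0,u_0)$ satisfies
\[
\operatorname*{ess\,sup}_{0<t<1/k}\,[\rho(t)]_B\ge k .
\]
Let $\mathcal O_{B,k}$ be the interior of this set in $Y$.

We show that $\mathcal O_{B,k}$ is dense. Let $u_0\in\mathcal S$, and let $v_n$ be the sequence from the proof of Theorem \ref{th1}(i), with $x_0$ the center of $B$. By \eqref{small}, $u_0+v_n\to u_0$ in $Y$. For large $n$ we have $T_n<1/k$ and $B(x_n,\ell_ne^{-n})\subset B$, and the left side of \eqref{low} exceeds $k+2$. By continuity, it exceeds $k+1$ when $T_n$ is replaced by any $t$ in some interval $(T_n',T_n)$.

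For fixed $n$, the integral in \eqref{low} is a bounded linear functional of the density in $L^1(B)$. Apply Lemma \ref{ws} with $(\tilde\rho,\tilde u)=(\rho_n,u_n)$. Every weak solution whose initial velocity is close enough to $u_0+v_n$ in $L^2$ then satisfies $[\rho(t)]_B\ge k$ for a.e. $t\in(T_n',T_n)$. Since $Y\hookrightarrow L^2$, we obtain $u_0+v_n\in\mathcal O_{B,k}$. As $\mathcal S$ is dense in $Y$, so is $\mathcal O_{B,k}$.

Let $\mathcal G$ be the intersection of the sets $\mathcal O_{B,k}$ over all $k$ and all balls with rational center and radius. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$. A weak solution on $[0,T]$ restricts to $[0,1/k]$ for every $k\ge1/T$, and every ball contains a rational ball. Hence, for $u_0\in\mathcal G$, we have $\operatorname{ess\,sup}_{0<t<T}[\rho(t)]_B=\infty$ for every ball $B$. Theorem \ref{th2} is proved.\hfill$\square$

\section{Proof of Theorem \ref{th3}}\label{sec5}

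{\bf Construction of initial data.} For $\Lambda,M>0$, system \eqref{nsf} is invariant under both of the transformations
\begin{align*}
(\rho,u,\theta)&\mapsto(\rho,\Lambda u,\Lambda^2\theta)(\Lambda^2t,\Lambda x),\\
(\rho,u,\theta)&\mapsto(M\rho,M^{-1}u,M^{-2}\theta)(t/M,x).
\end{align*}
Consider its local smooth solution with data $(1,\na g,0)$. At $t=0$ the time derivative of the density is $-\Delta g$, which is not constant. So the density is not constant at small positive times. By the first invariance we obtain a smooth solution $(\varrho,U,\Theta)$ on $[0,1]$ with data $(1,U_0,0)$, where $U_0\in\mathcal S\cap\B^{d-1}_{1,1}$, such that $\varrho(1)$ is not constant. Fix $\psi\in\mathcal C_c^\infty$ with $\int\psi=0$ and $\int\varrho(1)\psi\ne0$.

Let $0\le\chi\in\mathcal C_c^\infty$ with $\chi(0)=1$. For a large power of two $\Lambda$, put
\[
\rho_0^n(x)=1+\frac{n-1}{2^n}\sum_{j=1}^{2^n}\chi(2^jx),\qquad u_0^n(x)=\frac\Lambda nU_0(\Lambda x),\qquad T_n=\frac n{\Lambda^2} .
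\]

{\bf Estimation of initial data.} We have $M:=\rho^n_0(0)=n$ and $\|u_0^n\|_{\B^{d-1}_{1,1}}\le C/n$. Furthermore
\[
2^{kd}\|\dot\Delta_k(\chi(2^j\cdot))\|_1=2^{(k-j)d}\|\dot\Delta_{k-j}\chi\|_1,
\]
and $\chi\in\B^d_{1,1}$. Young's inequality for sequences gives $\|\rho_0^n-1\|_{\B^d_{1,r}}\le Cn2^{-n(1-1/r)}$. By \eqref{emb}, the data tend to zero as required.

\medskip
{\bf Local existence.} Fix $n$. We repeat the proof of Proposition \ref{trans} with $x_0=0$, dividing the temperature by $\Lambda^2$. Let $(a^\Lambda,u^\Lambda,\theta^\Lambda)$ be the rescaled solution with data $(\rho_0^n,0,1)$. Then $\theta^\Lambda=O(\Lambda^{-2})$ in every $W^{k,\infty}$. Put $\hat\theta=M^{-2}\Theta(\tau/M,y)$. By the second invariance, $(Me^{\hat a},\hat u,\hat\theta)$ solves \eqref{nsf}.

We take $(a^\Lambda+\hat a,u^\Lambda+\hat u,\theta^\Lambda+\hat\theta)$ as the approximate solution. Each term of the error contains a factor in $H^\infty$ which is independent of $\Lambda$. It also contains one of the factors $M^{-1}-e^{-a^\Lambda}$, $\na a^\Lambda$, $u^\Lambda$, $\theta^\Lambda$, or a derivative of one of them. So the error again tends to $0$ in $L^2(0,M;H^s)$.

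The difference $(b,w,\vartheta)$ between the exact and approximate solutions satisfies the same equation for $b$ as before, together with
\[
\pa_\tau w-e^{-a}\A w=F-E_2,\qquad c_v\pa_\tau\vartheta-k_0e^{-a}\Delta\vartheta=F'-E_3 .
\]
Here $F$ and $F'$ contain at most one derivative of $(b,w,\vartheta)$. Since $H^{s-1}$ is an algebra,
\[
\|(F,F')\|_{H^{s-1}}\le C\|(b,w,\vartheta)\|_{H^s}
\]
as long as $\|(b,w,\vartheta)\|_{H^s}\le1$. Thus \eqref{Hs} holds with $(w,\vartheta)$ in place of $w$. It follows that the solution is smooth on $[0,T_n]$ for large $\Lambda$, and that \eqref{conv} holds.

\medskip
{\bf Norm inflation.} By \eqref{conv}, $\rho_n(T_n,y/\Lambda)\to n\varrho(1,y)$ locally uniformly as $\Lambda\to\infty$. Choose $\Lambda$ so large that $T_n\le1/n$ and
\[
\Big|\int\rho_n(T_n,y/\Lambda)\psi(y)\dd y\Big|\ge\frac n2\Big|\int\varrho(1)\psi\dd y\Big| .
\]
Then \eqref{test} gives $\|\rho_n(T_n)-1\|_{\B^0_{\infty,\infty}}\ge cn$. Theorem \ref{th3} is proved.\hfill$\square$

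\end{document}
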